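# Continuous Rational Expectations Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study markets in which traders learn from prices and the information they lack has more dimensions than the price. Jordan (1982) proved that such economies generically have rational expectations equilibria, but his price functions are discontinuous. We show that discontinuity is not needed. For a residual set of smooth exchange economies, every continuous full-information price is a uniform limit of continuous equilibrium prices. For real-analytic economies, including noisy asset markets with wealth effects, an explicit rank condition replaces genericity. Finally, on an open set of economies, no equilibrium price is Lipschitz, and no continuous equilibrium has optimal trades and market clearing at every state rather than almost surely.

## 1 Introduction

Hayek (1945) remarked that a manufacturer who sees the price of tin rise need not know whether a new use has been found or a source has dried up. An investor who sees a share price fall is in a different position. If insiders have bad news, she should stay away. If a large holder needs cash, she should buy. One number has to tell her about two things, and what she concludes from it moves the number.

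Whether such inference is consistent with market clearing depends on dimensions. When information has fewer dimensions than the price, equilibria exist generically and reveal everything. When the dimensions are equal, an open set of economies has no equilibrium (Jordan and Radner, 1982). The investor is in the third, *higher-dimensional* case. Here Jordan (1982) proved generic existence by using discontinuous price functions. To our knowledge, it has since remained open whether equilibria with continuous prices exist generically.

We show that they do (Proposition 1). We allow any number of goods and traders, and assume that some trader lacks more dimensions of information than there are relative prices. For a residual set of smooth exchange economies, every continuous full-information price can be uniformly approximated by continuous equilibrium prices. In other words, if prices can be continuous when everyone knows the state, they can be continuous when traders must infer it.

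A generic result says nothing about a given model. Proposition 2 therefore gives a rank condition under which the same conclusion holds in every real-analytic economy. It covers the market of Grossman and Stiglitz (1980) with several assets, wealth effects and any smooth positive density of shocks (Corollary 1).

The construction has three steps. We first let the price be random and arrange states into small pools, within which the poorly informed traders are content with a common trade. We then write the identity of the pool into the fine digits of the price. Finally, we replace the randomness by rapid, continuous oscillation in the state. The last two steps disturb the first-order conditions slightly, and the main task is to restore them exactly.

The resulting prices are rough, and in general they must be. On an open set of economies, no equilibrium has a locally Lipschitz price (Proposition 3).

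### 1.1 Related Literature

Radner (1979) established generic existence with finitely many states, and Allen (1981) did so with a continuum of states of low dimension. Allen and Jordan (1998) survey this literature. Closest to us is Jordan (1982), whose equilibria, like ours, are nearly fully revealing. We add continuity of the price, under the hypothesis that a continuous full-information price exists. Ausubel (1990) and Heifetz and Polemarchakis (1998) construct partially revealing equilibria in specially structured economies.

Work on noisy markets obtains continuous equilibria from functional forms. Grossman and Stiglitz (1980), Hellwig (1980) and Admati (1985) assume constant absolute risk aversion and normality. Breon-Drish (2015) and Chabakauri, Yuan and Zachariadis (2022) relax normality but keep the preferences. Breugem (2026) studies other preferences numerically. Pálvölgyi and Venter (2016) construct discontinuous, nearly fully revealing equilibria in the normal model and show that the linear equilibrium of Grossman and Stiglitz is the only continuous one. Section 2.2 explains why the latter result is compatible with ours.

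Our proofs borrow several devices. Random prices appear in Dutta and Morris (1997). Lemma A5 numbers cells by a continuous function with thin transition regions between them, as in the proof of Proposition 2 of Bizzotto and Hancart (2025) and, earlier, in Kolmogorov (1957). Replacing a lottery by a rapidly traversed loop is the method of convex integration (Nash, 1954; Gromov, 1986). Lemma A2 applies Gromov's observation that underdetermined linear differential systems can often be solved by linear algebra.

## 2 Model

### 2.1 Setting

**Traders, States and Signals.** There is a finite set of traders $I=\{0,1,\dots\}$, with at least two members. The state $s$ lies in an open set $S\subseteq\mathbb R^n$ and has a smooth positive density $f$. Smooth means $C^\infty$. Trader $i$ observes $\sigma_i(s)$, where $\sigma_i$ is linear. We say that he *lacks* $\dim\ker\sigma_i$ dimensions.

**Payoffs.** There are $k\ge1$ goods and a numeraire. A net trade $x\in\mathbb R^k$ at price $p\in\mathbb R^k$ gives trader $i$ utility $U_i(x,p,s)$. This function is defined for all $s\in S$ and for $(x,p)$ in an open set whose $x$-sections are convex. It is smooth, with a negative definite Hessian in $x$. Net supply is a smooth function $\bar x(s)$.

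In an *exchange economy*, $\bar x=0$, prices are positive, and
$$U_i(x,p,s)=u_i\big(e_i+(x,-p\cdot x),s\big).$$
The endowment $e_i\in\mathbb R^{k+1}_{++}$ is fixed. The function $u_i(c,s)$ is smooth on $\mathbb R^{k+1}_{++}\times S$, with positive gradient and negative definite Hessian in $c$. We give the set of profiles $(u_i)$ the Whitney $C^\infty$ topology. It is a Baire space, so residual sets are dense (Hirsch, 1976, Chapter 2).

**Equilibrium.** Traders condition on their signal and on the price.

**Definition 1.** An *equilibrium* consists of measurable functions $p,x_i:S\to\mathbb R^k$ such that each $x_i$ is a measurable function of $(\sigma_i,p)$ and, almost surely,

- $x_i$ maximizes $\mathbb E[U_i(x,p,s)\mid\sigma_i,p]$ over feasible $x$, for every $i$;
- $\sum_i x_i=\bar x$.

**Full Information.** Let $z_i(p,s)$ be the demand of trader $i$ when he knows $s$, and let $Z=\sum_i z_i-\bar x$. A *full-information price* is a function $p^*$ with $Z(p^*(s),s)=0$ for all $s$. Write $x_i^*(s)=z_i(p^*(s),s)$. By the implicit function theorem, each $z_i$ is smooth near the graph of $p^*$. A state is *regular* if $\partial_pZ$ is invertible at $(p^*(s),s)$. A continuous $p^*$ is smooth near every regular state.

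**Definition 2.** A continuous full-information price $p^*$ is *attainable* if, for every $\varepsilon>0$, there is an equilibrium in which $p$ is continuous on $S$, $\sup_S|p-p^*|\le\varepsilon$, and each trader's posterior is almost surely supported in a ball of radius $\varepsilon$.

### 2.2 Discussion of the Equilibrium Concept

Conditional expectations are determined only almost surely, and Definition 1 treats market clearing in the same way. The choice matters. A continuous function from $\mathbb R^2$ to $\mathbb R$ cannot be injective, but it can be injective on a set of probability one. The level sets of our prices are large, while the posteriors they induce are concentrated on small parts of them.

Uniqueness arguments for continuous prices, such as that of Pálvölgyi and Venter (2016), locate entire level sets from the market-clearing equation. This requires the equation to hold at every state. Proposition 3 shows that, under that stronger requirement, generic existence fails.

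## 3 Illustration with Two Traders

This section is informal and is not used in the proofs. Let $k=1$ and $\bar x=0$, and let $s=(s_1,s_2)$ be uniform on a square. Trader 1 observes $s$ and trader 0 observes nothing. Payoffs are
$$U_1=(s_1-p)x-\tfrac12x^2,\qquad U_0=(s_2-p)x-\tfrac12x^2.$$
Trader 0 must take the position $p-s_1$. An equilibrium price must therefore reveal $s_1$ and satisfy $\mathbb E[s_2\mid p]=2p-s_1$. The full-information price $(s_1+s_2)/2$ fails the first requirement.

Consider a short vertical segment centered at a point $y$, and give all its states the price $(y_1+y_2)/2$. If trader 0 knew that the state was on this segment, he would take the required position. We call the segment a *pool*. Covering the square with pools leaves two problems: distinct pools have the same price, and the price jumps from one pool to the next.

The first problem is solved by changing the weights on the pools, so that the fine digits of the price identify $y$. The second is solved by letting pools overlap. Each state then faces a lottery over nearby prices, which can be imitated by a price that runs quickly and continuously through the outcomes of the lottery.

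In a general economy, the states at which the informed traders choose the same trade depend on the price. Changing a price then bends its pool and upsets the weights in neighboring pools. Our nondegeneracy conditions ensure that these effects can be undone.

## 4 Analysis

### 4.1 Generic Existence

**Proposition 1.** *Fix $S$, $f$, endowments, and signals that jointly determine the state. Suppose some trader lacks more than $k$ dimensions. Then, for a residual set of exchange economies, every continuous full-information price is attainable.*

With one uninformed trader, the dimension condition reads $n>k$. It cannot be weakened to $n\ge k$, by the example of Jordan and Radner (1982).

To see why an extra dimension helps, let trader 0 lack $k+1$ dimensions. Fixing the price and the total trade of the better-informed traders imposes $k$ restrictions, which leaves a curve of states. Short arcs of these curves serve as pools.

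We work with joint distributions of states and pools under which the first-order conditions hold on average in every pool. These conditions are linear in the distribution. Generically, any small error in them can be removed by moving mass between nearby prices at the same state. This lets us alternate indefinitely between making the price more informative and making it less random. Appendix A carries out the construction, and Appendix B proves genericity.

### 4.2 Analytic Economies

Let $h=\bar x-\sum_{i\ne0}z_i$ be the position left to trader 0 when the others know the state. Derivatives below are evaluated at $(p^*(s),s)$.

**Proposition 2.** *Let $U_i$ and $\bar x$ be real-analytic, and let $p^*$ be a continuous full-information price. Suppose that almost every state is regular and satisfies the following:*

1. *the derivative of $(p^*,x_0^*)$, restricted to $\ker\sigma_0$, has rank $2k$;*
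2. *no $\sigma_i$ with $i\neq0$ vanishes identically on $\ker\sigma_0\cap\ker\partial_sh$.*

*Then $p^*$ is attainable.*

The first condition says that what trader 0 does not know moves the price and his own trade independently. The second says that every other trader sees some change that trader 0 could not detect from his own position.

**Corollary 1.** *Let $s=(\theta,u)$, where $\bar x=u\in\mathbb R^k$ is a noisy supply. Trader 1 observes $\theta$, trader 0 observes nothing, and utilities $U_i(x,p,\theta)$ are real-analytic. If $p^*$ is continuous, almost every state is regular, and $\partial_\theta z_0$ has rank $k$ almost everywhere, then $p^*$ is attainable.*

The rank requirement says only that the uninformed trader would respond to the news in every market if he knew it.

### 4.3 Limits to Regularity

**Proposition 3.** *Let $n>k$ and $S=(-1,1)^n$. Let trader 1 observe the state and trader 0 observe nothing. For suitable endowments, there is a nonempty open set of two-trader exchange economies, each with a continuous full-information price, in which*

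1. *no equilibrium has a locally Lipschitz price;*
2. *no equilibrium has a continuous price such that trader 1 optimizes and markets clear at every state.*

By Proposition 1, a residual subset of these economies has continuous equilibria. In the example, market clearing forces the price to reveal $k$ coordinates of the state approximately. The price is then close to $p^*$, which folds those coordinates. Any continuous function close to a fold takes equal values at distant states. An equilibrium can only confine these coincidences to a null set of states, and a Lipschitz function cannot do so.

## 5 Conclusion

In the higher-dimensional case, continuous prices are generically compatible with rational expectations. Lipschitz prices are not, and neither is continuity combined with optimality and market clearing at every state. A model that selects an equilibrium for being well behaved must therefore ask for more than continuity of the price.

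We have not determined whether our prices can be made Hölder continuous. Nor do we treat economies in which the state has more than $k$ dimensions but no single trader lacks more than $k$.

## Appendix A. Construction of Equilibria

Throughout, $p^*$ is a continuous full-information price and distances are in the maximum norm. Let $J=\{j:\ker\sigma_j\supseteq\ker\sigma_0\}$ be the set of traders who know no more than trader 0, and assume $1\notin J$. For each $i\notin J$, fix a linear functional $\ell_i(s)$ that is a function of $\sigma_i(s)$. Put $K=k|J|$ and
$$h(p,s)=\bar x(s)-\sum_{i\notin J}z_i(p,s),\qquad G(x,p,s)=\big(\partial_xU_j(x_j,p,s)\big)_{j\in J}\in\mathbb R^K.$$
Fix an integer $m\ge1$ and an even smooth probability density $\nu$, compactly supported in $(-1,1)^m$, with $\nu(0)>0$.

### A.1 Charts

A *chart* at a regular state $s^\circ$ consists of smooth maps $\Gamma(y,w,r)\in S$, $P(y,r)\in\mathbb R^k$ and $X(y,r)\in\mathbb R^K$, defined near $(s^\circ,0,0)\in\mathbb R^n\times\mathbb R^m\times\mathbb R$, that satisfy the four conditions below. Here $y$ is the center of a pool, $r$ is its radius, and $w$ is a position in it.

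**(C1)** $\Gamma(y,0,r)=y$, $\;P(y,0)=p^*(y)$, $\;\sigma_0(\Gamma)=\sigma_0(y)$, and $\sum_{j\in J}X_j=h(P,\Gamma)$.

**(C2)** $\int G\big(X(y,r),P(y,r),\Gamma(y,rt,r)\big)\,\nu(t)\,dt=0$.

**(C3)** At $(s^\circ,0,0)$, $\partial_w(p_1^*\circ\Gamma)\ne0$, and $\partial_w(\ell_i\circ\Gamma)\neq0$ for all $i\notin J$.

Now let the radius be a smooth function $r(y)$ with small $C^1$ norm. For small $w$, the map $y\mapsto\Gamma(y,w,r(y))$ is $C^1$-close to the identity. Denote its inverse by $y=a(s,w)$. The *pool* of $y$ is the set of pairs $(s,w)$ with $a(s,w)=y$ and $|w|<\bar w$, for a small fixed $\bar w>0$. Define
$$g(s,w)=G\big(X(y,r(y)),P(y,r(y)),s\big),\qquad y=a(s,w).$$
Let $\nabla$ be the gradient in $w$ at fixed $s$.

**(C4)** In some linear coordinates on $\mathbb R^n$, there are a set $\Lambda$ of index pairs and an integer $N\ge2$ such that, for all $y$ near $s^\circ$ and all $r(\cdot)$ with small $C^N$ norm:

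- on the pool of $y$, each function $g_\alpha\nabla a_\beta$ is a constant-coefficient linear combination of those with $(\alpha,\beta)\in\Lambda$;
- the latter, together with $\nabla g_1,\dots,\nabla g_K$, are linearly independent on every nonempty open subset of the pool.

**Proposition A1.** *If almost every state has a chart, then $p^*$ is attainable.*

### A.2 Plans

Fix $\varepsilon>0$. Cover almost all of $S$ by countably many disjoint open cubes, each with closure in a neighborhood on which the conditions of one chart hold. Let $B$ be their union.

For each cube $Q$, take smooth functions $r_0,r_1$ on $\mathbb R^n$ that vanish outside $Q$, satisfy $0<r_1\le r_0$ on $Q$, and are small in $C^N$. We fix $r_0$ now and choose $r_1$ in Lemma A4. Let $\mathbb T=\mathbb R/\mathbb Z$. Let $\psi:\mathbb T\to[0,1]$ be smooth, equal to $1$ on an open arc $I_0$ and to $0$ on an open arc $I_1$. Put
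$$r(y,\kappa)=\psi(\kappa)r_0(y)+(1-\psi(\kappa))r_1(y).$$

Let $D=(-1,1)^{m+1}$, $M=B\times D$ and $Y=B\times\mathbb T$. To a point $(s,v)\in M$ we attach
$$w=3r_0(s)(v_1,\dots,v_m),\qquad \kappa=v_{m+1}\bmod1,\qquad A(s,v)=(y,\kappa),$$
where $y=a(s,w)$ is computed with the radius function $r(\cdot,\kappa)$. We call $A$ the *label* and its level sets *pools*. The label determines a price and trades, written $P(A)$ and $X(A)$, and $g$ becomes a function on $M$.

From now on, $\nabla$ is the gradient in $(v_1,\dots,v_m)$. This multiplies all gradients by the same positive function, so (C4) still holds on every pool.

For $s\in Q$, both $|y-s|$ and $|P(A)-p^*(s)|$ are at most a constant times $r_0(s)$. Also, $r_0(s)$ is at most a constant times $\|r_0\|_{C^1}\operatorname{dist}(s,\partial Q)$. Taking $r_0$ small enough therefore gives:

**(P1)** $A$ is a smooth submersion, and $|y-s|\le\min\{\varepsilon,\tfrac12\operatorname{dist}(s,\partial Q)\}$.

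**(P2)** $|P(A)-p^*(s)|\le\min\{\varepsilon,\operatorname{dist}(s,\partial Q)\}$.

**(P3)** $\ell_i(s)$ has no critical point on any pool, and $P_1(A)$ has none on any set $\{s\}\times D$.

Property (P3) follows from (C3), because $\partial_wa=-\partial_w\Gamma$ at $w=0$.

A *density* is a smooth function $\rho$ on $M$, possibly signed, whose support meets $C\times D$ in a compact set for each compact $C\subset B$. Its *marginal* is $\int\rho(s,v)\,dv$. Define $A_*\rho$ by
$$\int_Y\varphi\,A_*\rho=\int_M\varphi(A)\,\rho\,ds\,dv\qquad\text{for all }\varphi\in C_c(Y).$$
By (P1), $A$ is proper on the support of $\rho$, so $A_*\rho$ is smooth. The *imbalance* of $\rho$ is $A_*(g\rho)$.

A *plan* is a nonnegative density with marginal $f$, zero imbalance, and $A_*\rho>0$ everywhere. It describes a random price at which the traders in $J$ would optimize if they saw the label.

The next three lemmas produce small errors and remove them.

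**Lemma A1.** *Let $R(s,v,\tau)$ be smooth, $1$-periodic in $\tau$ with mean zero, and zero outside a compact set of $(s,v)$. Let $\theta$ be smooth on $M$, and put $R^\lambda=R(s,v,\lambda\theta(s,v))$.*

*If $\theta$ has no critical point on any set $\{s\}\times D$, then the marginal of $R^\lambda$ tends to zero in every $C^j$ norm faster than any power of $1/\lambda$. If $\theta$ has no critical point on any pool, the same holds for $A_*R^\lambda$. In either case, $\int FR^\lambda\to0$ for every bounded measurable $F$.*

*Proof.* Expand $R$ in a Fourier series in $\tau$. The coefficients and their derivatives decay faster than any power of the index. By a partition of unity, it suffices to work in coordinates in which the relevant submersion is a projection and $\theta$ has a nonzero derivative in one of the variables of integration.

Each integration by parts in that variable gains a factor $1/\lambda$. Each derivative in the remaining variables costs at most a factor $\lambda$. This proves the first two claims and, for smooth $F$, the third. The third follows in general by approximation in $L^1$, because the functions $R^\lambda$ are uniformly bounded and have a common compact support. ∎

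**Lemma A2.** *Let $\eta\ge0$ be smooth and compactly supported in $M$. Let $E\subset\{A_*\eta>0\}$ be compact. For every smooth $e:Y\to\mathbb R^K$ supported in $E$, there is a density $T_\eta e$, supported in $\operatorname{supp}\eta\cap A^{-1}(E)$, with zero marginal and imbalance $e$. Moreover, $|T_\eta e|\le C\|e\|_{C^1}$, with $C$ independent of $e$.*

*Proof.* Work on one cube at a time. List the functions $g_\alpha\nabla a_\beta$ with $(\alpha,\beta)\in\Lambda$, followed by $\nabla g_1,\dots,\nabla g_K$, as $F_1,F_2,\dots$. By (C4), the Gram matrix $\mathcal G=\big(A_*(\eta\,F_l\cdot F_{l'})\big)_{l,l'}$ is positive definite on $E$. Set
$$c=\mathcal G^{-1}(0,e),\qquad b=\eta\sum_lc_l(A)F_l,\qquad T_\eta e=-\nabla\cdot b.\tag{A.1}$$
The statements about the support, the marginal and the bound are immediate.

By construction, $A_*(b\cdot\nabla g_\alpha)=e_\alpha$, and $A_*(b\cdot g_\alpha\nabla a_\beta)=0$ for $(\alpha,\beta)\in\Lambda$. By (C4), the second identity holds for all $(\alpha,\beta)$. For a smooth $\varphi:Y\to\mathbb R^K$, integration by parts now gives
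$$\int\varphi(A)\cdot g\;T_\eta e=\int b\cdot\Big(\sum_{\alpha,\beta}\partial_{y_\beta}\varphi_\alpha(A)\,g_\alpha\nabla a_\beta+\sum_\alpha\varphi_\alpha(A)\nabla g_\alpha\Big)=\int_Y\varphi\cdot e.$$
So the imbalance is $e$. ∎

**Lemma A3.** *Let $\rho\ge0$ be a density with positive marginal. Let $C\subset B$ and $E\subset\{A_*\rho>0\}$ be compact. For all smooth $\mu$ supported in $C$ and $e$ supported in $E$, there is a density $\Delta$ with marginal $\mu$ and imbalance $e$ such that*
$$|\Delta|\le C'\big(\|\mu\|_{C^1}+\|e\|_{C^1}\big)\rho,$$
*where $C'$ is independent of $\mu$ and $e$. The support of $\Delta$ lies in a fixed compact subset of $\{\rho>0\}$. If $e=0$, it lies on pools that meet $C\times D$.*

*Proof.* By a partition of unity, choose a smooth $\beta\ge0$, compactly supported in $\{\rho>0\}$, with marginal $1$ on $C$. Choose $\eta\geq 0$ compactly supported in $\{\rho>0\}$, with $A_*\eta>0$ on $E\cup A(\operatorname{supp}\beta)$. Take
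$$\Delta=\mu\beta+T_\eta\big(e-A_*(g\mu\beta)\big).$$
The bound holds because $\rho$ is bounded away from zero on the supports of $\beta$ and $\eta$. ∎

**Lemma A4.** *For a suitable choice of $r_1$, a plan exists.*

*Proof.* Work on one cube $Q$. Choose a smooth $\chi\ge0$, compactly supported in $(-1,1)$, whose integer translates sum to $1$. For a smooth $\omega(y,\kappa)\geq0$, let $\rho[\omega]$ be the density of the measure
$$\omega(y,\kappa)\,\chi(v_{m+1})\,r^{-m}\nu(w/r)\;dy\,dw\,dv_{m+1},\qquad r=r(y,\kappa).$$
On its support, $|w|\le r_0(y)\le2r_0(s)$, so it is a density on $M$. We have $A_*\rho[\omega]=\omega$, and the imbalance is zero by (C2).

Let $b_0$ and $b_1$ be smooth probability densities supported in $I_0$ and $I_1$. Take $\omega_0$ to be $b_0(\kappa)$ times a positive function of $y$, so small that the marginal $f_0$ of $\rho_0=\rho[\omega_0]$ satisfies $f_0<f$. We have $f_0>0$ because $\nu(0)>0$. Nothing over $\kappa\in I_0$ depends on $r_1$.

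Let $(\zeta_l)_{l\ge1}$ be a locally finite partition of unity on $Q$ with compact supports. Apply Lemma A3 to $\rho_0$. It gives numbers $\delta_l>0$, independent of $r_1$, with the following property. Suppose $\mu$ is smooth and
$$\|\mu\|_{C^1(\operatorname{supp}\zeta_l)}\le\delta_l\quad\text{for all }l.\tag{A.2}$$
Then each $\zeta_l\mu$ is the marginal of a density $\Delta_l$ with zero imbalance and $|\Delta_l|\le2^{-l}\rho_0$. By (P1), the sum $\Delta=\sum_l\Delta_l$ is locally finite. It has marginal $\mu$ and satisfies $|\Delta|\le\rho_0$.

Put $\omega_1=(f-f_0)(y)\,b_1(\kappa)$. The marginal of $\rho[\omega_1]$ is the $\nu$-average, over $t$, of the image of $(f-f_0)\,dy$ under $y\mapsto\Gamma(y,r_1(y)t,r_1(y))$. These maps tend to the identity in $C^2$ as $r_1\to0$ in $C^2$. So the marginal tends to $f-f_0$ in $C^1(\operatorname{supp}\zeta_l)$.

By (P1), the marginal on $\operatorname{supp}\zeta_l$ depends only on the values of $r_1$ on a compact set, and these compact sets form a locally finite family. We can therefore take $r_1=\sum_l\epsilon_l\zeta_l$, with $\epsilon_l>0$ small enough that the error is below $\delta_l/2$ for every $l$. In the same way, choose $\omega_2>0$ such that the marginal of $\rho[\omega_2]$ has $C^1(\operatorname{supp}\zeta_l)$ norm below $\delta_l/2$ for every $l$.

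The difference $\mu$ between $f$ and the marginal of $\rho[\omega_0+\omega_1+\omega_2]$ now satisfies (A.2). Hence $\rho=\rho[\omega_0+\omega_1+\omega_2]+\Delta$ has marginal $f$ and zero imbalance. Since $\rho\ge\rho[\omega_2]$, it is a plan. ∎

### A.3 Improving a Plan

We say that $\rho'$ can be chosen *close* to $\rho$ if, for any finite list of bounded continuous functions on $M$, their integrals against $\rho'$ and $\rho$ can be made arbitrarily close.

Trader $i$ needs to learn $\Theta_i$, where $\Theta_i=A$ for $i\in J$ and $\Theta_i=s$ otherwise. We regard $\mathbb T$ as a subset of the plane. A *decoder* is a continuous function $F$ of $(\sigma_i,p)$. Its *loss* under $\rho$ is
$$\int\min\big\{1,\,|\Theta_i-F(\sigma_i(s),P(A))|\big\}\,\rho.$$

**Lemma A5.** *Let $\rho$ be a plan, $i$ a trader and $\delta\in(0,1)$. There are a plan $\rho'$, with the same support and close to $\rho$, and a decoder for $i$ whose loss under $\rho'$ is below $4\delta$.*

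*Proof.* Choose disjoint compact cells $C_1,\dots,C_L$ in the range of $\Theta_i$, each of diameter below $\delta$, whose union has probability above $1-\delta$. Choose smooth functions $\iota$ and $\zeta$ on that range such that:

- $\iota=l/L$ on $C_l$;
- $\zeta$ has compact support, takes values in $[0,1-\delta]$, and equals $1-\delta$ on every cell.

Let $\pi\ge0$ be smooth and $1$-periodic, with mean $1$ and support within $1/(4L)$ of the integers. Put $\theta=P_1(A)$ if $i\in J$, and $\theta=P_1(A)+\ell_i(s)$ otherwise. Define
$$\rho_\lambda=\rho\,\Big[1-\zeta(\Theta_i)+\zeta(\Theta_i)\,\pi\big(\lambda\theta-\iota(\Theta_i)\big)\Big]\ \ge\ \delta\rho.$$

By (P3) and Lemma A1, the marginal of $\rho_\lambda-\rho$ tends to zero in $C^1$. If $i\in J$, the bracket is constant on pools, so the imbalance is zero. If $i\notin J$, then $\theta$ has no critical point on pools, so the imbalance tends to zero in $C^1$. Both errors have fixed compact supports.

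By Lemma A3, we can remove them with a correction of size $o(1)\rho$. For large $\lambda$, the result $\rho'$ is a plan with the same support as $\rho$. It is close to $\rho$ by Lemma A1.

Trader $i$ can compute $\lambda\theta$. Let his decoder be a continuous periodic function of $\lambda\theta$ that returns a fixed point of $C_l$ whenever $\lambda\theta$ is within $1/(4L)$ of $l/L$ modulo $1$. Consider the term of $\rho_\lambda$ containing $\pi$, restricted to the cells. On this part, the decoding error is below $\delta$. By Lemma A1, its mass tends to a limit above $(1-\delta)^2$. The loss is therefore at most $3\delta+o(1)$. ∎

A *tube* is a subset of $M$ of the form
$$W=\{(s,\bar v(s)+d(s)u):s\in B,\ u\in D\},$$
where $\bar v$ and the *radius* $d>0$ are smooth. The set $M$ itself is a tube.

**Lemma A6.** *Let $\rho$ be a plan supported in a tube $W$. Let $C\subset B$ be compact and $\delta>0$. There is a plan $\rho'$, close to $\rho$, that is supported in a tube $W'\subseteq W$. Over $C$, the tube $W'$ has radius below $\delta$ and its closure lies in $W$.*

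*Proof.* Use $(s,u)$ as coordinates on $W$. Choose smooth, compactly supported $\zeta_0,\zeta_1,\zeta_2:B\to[0,1]$ such that $\zeta_0=1$ on $C$ and each later function equals $1$ near the support of the previous one.

Over $\operatorname{supp}\zeta_2$, the $u$-support of $\rho$ lies in a closed cube $D_0\subset D$. Take $\gamma\in(0,\delta/3)$ with $|u|\le1-4\gamma$ on $D_0$. Choose a cyclic list $u_1,\dots,u_L$ in $D_0$ that is $\gamma/2$-dense and whose consecutive points are within $\gamma$. Choose smooth $\chi_l(u)\ge0$, supported within $\gamma$ of $u_l$, that sum to $1$ on $D_0$. Choose also smooth densities $b_l\geq0$ with marginal $1$, supported within $\gamma$ of $u_l$.

*Step 1: put mass near every $u_l$.* By Lemma A3, there is a density $\Delta$, compactly supported in $\{\rho>0\}$, with the same marginal and imbalance as $\zeta_2\sum_lb_l$. For small $\epsilon>0$,
$$\tilde\rho=\rho-\epsilon\Delta+\epsilon\zeta_2\sum_lb_l$$
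is a plan that is supported in $W$ and close to $\rho$. Near $\operatorname{supp}\zeta_1$, we have $\tilde\rho=\sum_l\rho_l$, where
$$\rho_l=\chi_l(\rho-\epsilon\Delta)+\epsilon b_l\ge0.$$
Write the marginal of $\rho_l$ as $m_l(s)f(s)$. The functions $m_l$ are smooth and positive, and they sum to $1$.

*Step 2: visit the pieces in turn.* Divide $\mathbb T$ into consecutive arcs of lengths $m_1(s),\dots,m_L(s)$. Mollify their indicators with a fixed kernel whose support is shorter than all these arcs for $s$ near $\operatorname{supp}\zeta_1$. This gives smooth weights $t_l(s,\tau)\ge0$ with $\sum_lt_l=1$ and $\int t_l\,d\tau=m_l$. At most two weights are nonzero at any $(s,\tau)$, and they are consecutive. Put
$$R=(1-\zeta_1)\tilde\rho+\zeta_1\sum_l\frac{t_l}{m_l}\rho_l,\qquad\rho_\lambda=R(s,v,\lambda\ell_1(s)).$$
The mean of $R$ over $\tau$ is $\tilde\rho$, and the marginal of $\rho_\lambda$ is exactly $f$.

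By (P3) and Lemma A1, the imbalance $e_\lambda$ of $\rho_\lambda$ tends to zero in $C^1$ faster than any power of $1/\lambda$. It is supported in a fixed compact set $E$. The same lemma shows that $A_*\rho_\lambda>0$ for large $\lambda$.

*Step 3: correct within the new support.* Every pool contains a point at which $R>0$ for some $\tau$. By compactness, there is a smooth periodic function $\eta(s,v,\tau)\ge0$, compactly supported in $\{R>0\}$, whose mean $\bar\eta$ satisfies $A_*\bar\eta>0$ on $E$. Let $\eta_\lambda=\eta(s,v,\lambda\ell_1(s))$.

By Lemma A1, the Gram matrix of $\eta_\lambda$ converges in $C^1$ to that of $\bar\eta$. Formula (A.1) then gives
$$|T_{\eta_\lambda}e_\lambda|\le C'\lambda\|e_\lambda\|_{C^1}\to0.$$
On $\operatorname{supp}\eta_\lambda$, we have $\rho_\lambda\ge\min_{\operatorname{supp}\eta}R>0$. So, for large $\lambda$, the density $\rho'=\rho_\lambda-T_{\eta_\lambda}e_\lambda$ lies between $\rho_\lambda/2$ and $2\rho_\lambda$. It is a plan, and it is close to $\rho$.

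*Step 4: the new tube.* Near $\operatorname{supp}\zeta_0$, the $u$-support of $\rho'$ lies within $2\gamma$ of
$$\bar u(s)=\sum_lt_l(s,\lambda\ell_1(s))\,u_l\in D_0.$$
Let $W'=\{|u-\zeta_0\bar u|<1-\zeta_0(1-3\gamma)\}$. Since $|\bar u|\le1-4\gamma$, we have $W'\subseteq W$. Where $\zeta_0=0$, the two tubes agree. Where $\zeta_0>0$, points in the support of $\rho'$ satisfy
$$|u-\zeta_0\bar u|\le2\gamma+(1-\zeta_0)(1-3\gamma)<1-\zeta_0(1-3\gamma).$$
So $\rho'$ is supported in $W'$. Over $C$, the new radius is $3\gamma d<\delta$, and the closure of $W'$ lies in $\{|u|\le1-\gamma\}$. ∎

### A.4 Proof of Proposition A1

Let $(C_t)$ be compact sets whose interiors increase to $B$. Start from the plan of Lemma A4. At stage $t$, apply Lemma A5 to each trader to obtain a decoder with loss below $2^{-t}$. Then apply Lemma A6 with $C=C_t$ and $\delta=2^{-t}$.

At every step, choose the new plan so close to the old one that all earlier decoders keep their strict loss bounds. This is possible because there are finitely many such decoders, and their losses are integrals of bounded continuous functions.

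The tubes are nested and their radii tend to zero locally uniformly. They therefore shrink to the graph of a continuous function $v^*:B\to D$. All plans have marginal $f$, so they converge weakly to the law of $(s,v^*(s))$. Put $A^*(s)=A(s,v^*(s))$ and
$$p(s)=\begin{cases}P(A^*(s))&s\in B,\\ p^*(s)&s\in S\setminus B.\end{cases}$$
By (P2), $|p-p^*|\le\varepsilon$, and $|p(s)-p^*(s)|$ is at most the distance from $s$ to $S\setminus B$. Hence $p$ is continuous on all of $S$.

For $\varphi\in C_c(Y)$, the function $\varphi(A)g$ is bounded and continuous. Its integral is zero under every plan, so
$$\mathbb E\big[g(s,v^*(s))\mid A^*\big]=0.\tag{A.3}$$
Each decoder from stage $t$ has loss at most $2^{-t}$ in the limit. Thus $\Theta_i$ is almost surely a measurable function of $(\sigma_i,p)$.

A trader $i\notin J$ therefore learns $s$, and the trade $x_i=z_i(p,s)$ is optimal for him.

A trader $j\in J$ learns $A^*$. Conversely, $A^*$ determines $p$ and, by (C1), determines $\sigma_j$. So his posterior is the law of $s$ given $A^*$. By (P1), it is supported in a compact subset of $S$ within $\varepsilon$ of the center $y$. Equation (A.3) is his first-order condition at $x_j=X_j(A^*)$, and concavity makes this trade optimal.

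Markets clear by (C1). After a change on a null set, each $x_i$ is a function of $(\sigma_i,p)$. ∎

## Appendix B. Proof of Proposition 1

Let trader 0 lack more than $k$ dimensions. The signals jointly determine the state, so we may assume $1\notin J$. Choose a subspace $V\subseteq\ker\sigma_0$ of dimension $k+1$ on which no $\sigma_i$ with $i\notin J$ vanishes identically. Choose each $\ell_i$ to be nonzero on $V$. Use coordinates in which the first $k+1$ axes span $V$, and take $m=1$.

Consider a regular full-information equilibrium at a state $s^\circ$. It extends uniquely to a smooth local equilibrium, which we also denote by $(p^*,x^*)$. Our first condition is the following.

**(G1)** The map $(\partial_sh,\ell_1):V\to\mathbb R^{k+1}$ is invertible. The vector $v^\circ\in V$ with $\partial_sh\,v^\circ=0$ and $\ell_1v^\circ=1$ satisfies $(Dp^*v^\circ)_1\ne0$, and $\ell_iv^\circ\ne0$ for all $i\notin J$.

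Under (G1), let $\tilde\Gamma(p,y,w)$ be the local solution $s\in y+V$ of
$$h(p,s)=h(p,y),\qquad\ell_1(s-y)=w.$$
Define $X(y,r)$ and $P(y,r)$ by
$$\sum_{j\in J}X_j=h(P,y),\qquad\int G\big(X,P,\tilde\Gamma(P,y,rt)\big)\nu(t)\,dt=0.$$
At $r=0$, these are the full-information equilibrium conditions. Regularity and the implicit function theorem give a smooth solution. With $\Gamma(y,w,r)=\tilde\Gamma(P(y,r),y,w)$, conditions (C1)–(C3) hold.

Put $n_0=(k+2)(K+2)$. Our second condition is the following.

**(G2)** For $r\equiv0$, consider the functions $g_\alpha\nabla a_\beta$ and $\nabla g_\alpha$, with $\alpha\le K$ and $\beta\le k+1$, along the pool of $s^\circ$. Their Taylor polynomials of degree $n_0$ at $w=0$ are linearly independent.

This independence persists under small changes of $y$ and $w$, and under changes of $r(\cdot)$ that are small in $C^{n_0+1}$. For $\beta>k+1$, we have $\nabla a_\beta=0$, because $a(s,w)-s\in V$. So (G2) implies (C4).

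Call a full-information equilibrium at $s^\circ$ *good* if it is regular and satisfies (G1) and (G2). A good equilibrium has a chart.

**Lemma B1.** *Fix $s^\circ$, a price $p$, trades $(x_i)$ and first derivatives of the utilities that satisfy the equilibrium conditions. The higher derivatives of the utilities at this point can be chosen so that the equilibrium is good.*

*Proof.* Let $E=\partial c/\partial x$, a $(k+1)\times k$ matrix of rank $k$. Then $\partial_xU_i=E^\top\partial_cu_i$.

*Second derivatives.* Take $\partial_{cc}u_i=-\epsilon\,\mathrm{Id}$, and let $\lambda_i>0$ be the marginal utility of the numeraire. Then
$$\partial_pz_i=-\frac{\lambda_i}{\epsilon}(E^\top E)^{-1}+O(1).$$
For small $\epsilon$, each $\partial_pz_i$ has a negative definite symmetric part. Hence $\partial_pz_1$, $\partial_pZ$ and $\partial_ph$ are invertible.

The matrices $\partial_sz_i$ can be chosen freely through $\partial_{cs}u_i$. Pick $v^\circ\in V$ with $\ell_1v^\circ=1$ and all $\ell_iv^\circ\ne0$, and pick $b\in\mathbb R^k$ with $b_1\ne0$. Choose $\partial_sh$ so that its kernel in $V$ is spanned by $v^\circ$. For $j\in J$, set
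$$\partial_sz_j\,v^\circ=\frac{1}{|J|}\,\partial_ph\,b-\partial_pz_j\,b.$$
Then $\partial_sZ\,v^\circ=-\partial_pZ\,b$. It follows that $Dp^*v^\circ=b$ and $Dx_j^*v^\circ=\partial_ph\,b/|J|\ne0$. In particular, (G1) holds.

*Higher derivatives.* Take smooth local utilities with these first and second derivatives. We modify them without changing those derivatives. Let $s(w)=\tilde\Gamma(p,s^\circ,w)$.

We use one observation twice. Let $c(s)$ be a smooth consumption function. Let $\Omega(w)$ be a smooth symmetric matrix with $\Omega(0)=0$. Add to a trader's utility the term
$$\tfrac12\,(c-c(s))^\top\,\Omega\big(\ell_1(s-s^\circ)\big)\,(c-c(s)).\tag{B.1}$$
This leaves $\partial_xU$ unchanged at $c(s)$. In state $s(w)$, it changes the derivative of $\partial_xU$ in a direction $(\dot x(w),\dot p(w))$ by $E^\top\Omega(w)\dot c(w)$, where $\dot c$ is the induced change in consumption. If $\dot x(0)\ne0$, then $\dot c(0)\ne0$. A symmetric matrix can send a nonzero vector to any vector, with smooth dependence on both. So this change can be any smooth function of $w$ that vanishes at $0$.

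Let $\xi(w)=-\partial_wa(s(w),w)\in V$, and let $H(w)=\partial_ph(p,s(w))$. Differentiating the equations that define $a$ shows that $\xi$ is the unique solution of
$$\ell_1\xi=1,\qquad\big(H(w)-H(0)\big)Dp^*\xi=\partial_sh\,\xi,\tag{B.2}$$
where $Dp^*$ and $\partial_sh$ are evaluated at $s^\circ$.

Take any smooth curve $\xi$ in $V$ with $\ell_1\xi=1$ and $\xi(0)=v^\circ$. It solves (B.2) provided $\partial_pz_1(p,s(w))\,\dot p(w)$, with $\dot p=Dp^*\xi$, equals a certain smooth curve $\dot x(w)$. This curve starts at $\partial_pz_1\,b\neq0$. The requirement says that the derivative of $\partial_xU_1$ in the direction $(\dot x,\dot p)$ is zero, which is already true at $w=0$. We can meet it by adding (B.1), with $c(s)$ the consumption of trader 1 at the fixed price $p$. This does not change $s(w)$. Thus $\xi$ can be prescribed.

Now take $j\in J$, with equilibrium consumption $c_j$. Adding $(c-c_j)\cdot q(\ell_1(s-s^\circ))$ to $u_j$, where $q(w)=O(w^2)$, changes his block of $g$ along the pool by $E^\top q(w)$. This is an arbitrary function of order $w^2$.

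His block of $-\nabla g$ is the derivative of $\partial_xU_j$ in the direction $(Dx_j^*\xi,Dp^*\xi)$, and $Dx_j^*v^\circ\neq0$. Adding (B.1) with $c(s)=c_j$ changes it by an arbitrary function that vanishes at $0$, and leaves $g$ unchanged. Neither modification affects $s(w)$ or (B.2).

Use a basis of $V$ consisting of $v^\circ$ and vectors in $\ker\ell_1$. For constants $\gamma_\alpha$ and $\delta_\alpha$ fixed by the second derivatives, we can arrange that
$$\xi_\beta=w^{(\beta-1)(K+2)},\qquad g_\alpha=\gamma_\alpha w+w^{\alpha+1},\qquad\nabla g_\alpha=\delta_\alpha+w^{(k+1)(K+2)+\alpha}.$$
The polynomials $g_\alpha\xi_\beta$ and $\nabla g_\alpha$ have distinct degrees, all at most $n_0$. They are therefore linearly independent, which is (G2). ∎

*Proof of Proposition 1.* Let $\mathcal J$ be the space of triples $(s,p,x)$ together with the derivatives of each $u_i$, up to order $n_0+2$, at $(c_i,s)$. The first-order conditions and market clearing define a submanifold $\mathcal E\subset\mathcal J$. Its codimension is $k(|I|+1)$, which is the dimension of $(p,x)$.

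By implicit differentiation, goodness is the nonvanishing of finitely many determinants and of at least one of finitely many minors, all rational in these data. Fix $(s,p,x)$ and the first derivatives. The remaining derivatives range over a convex open set, in which the bad points form an algebraic subset. By Lemma B1, this subset is proper. The bad points of $\mathcal E$ therefore form a semialgebraic set with empty interior in $\mathcal E$. Such a set is a finite union of submanifolds of $\mathcal J$ of codimension greater than $k(|I|+1)$.

Each economy defines a map from triples $(s,p,x)$ to $\mathcal J$. Fix a compact set of triples. Add to each $u_i$ a small polynomial of degree $n_0+2$, cut off outside a neighborhood of the relevant compact set. Near our triples, the map is a submersion jointly in the triple and the coefficients. By the parametric transversality theorem (Hirsch, 1976, Chapter 3), almost every choice of coefficients makes it transverse there to the bad submanifolds.

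Transversality on a compact set of triples to a compact piece of a submanifold is also an open condition. Countably many such sets and pieces suffice, so the map is transverse everywhere for a residual set of economies.

In such an economy, the bad equilibria $(s,p,x)$ form finitely many manifolds of dimension less than $n$. Their states form a null set. For any continuous $p^*$, almost every state then has a chart, and Proposition A1 applies. ∎

## Appendix C. Proofs of Proposition 2 and Corollary 1

The second condition of Proposition 2 implies $J=\{0\}$. Take $m=k$. At a regular state,
$$Dp^*=-(\partial_pZ)^{-1}(\partial_sz_0-\partial_sh),\qquad Dx_0^*=\partial_sh+\partial_ph\,Dp^*.\tag{C.1}$$
The first condition therefore says that $(\partial_sh,\partial_sz_0)$ has rank $2k$ on $\ker\sigma_0$. In particular, $\partial_sz_0$ has rank $k$ on $L(s)=\ker\sigma_0\cap\ker\partial_sh$.

For almost every $s$, the functionals of $\sigma_i$ that vanish on $L(s)$ form a proper subspace. By Fubini's theorem, we can fix each $\ell_i$ so that it is nonzero on $L(s)$ for almost every $s$.

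Let $s^\circ$ have all these properties. Choose a $k$-dimensional subspace $L'\subseteq L(s^\circ)$ on which $\partial_sz_0$ is injective and no $\ell_i$ vanishes identically. Choose a $k$-dimensional subspace $L''\subseteq\ker\sigma_0$ on which $\partial_sh$ is injective. Put $P=p^*(y)$ and $X=x_0^*(y)$. Let $\Gamma(y,w)$ be the local solution $s\in y+L'+L''$ of
$$h(p^*(y),s)=x_0^*(y),\qquad\partial_xU_0\big(x_0^*(y),p^*(y),s\big)=w.$$
The derivative of this system in $s$ is $(\partial_sh,\,-\partial_{xx}U_0\,\partial_sz_0)$, which is invertible on $L'+L''$. So $\Gamma$ exists and is analytic. None of the three maps depends on $r$.

Condition (C1) is immediate. We have $g=w$, so (C2) holds because $\nu$ is even. The range of $\partial_w\Gamma$ at $(s^\circ,0)$ is $L'$, on which $Dp^*$ is injective by (C.1). This gives (C3), at $s^\circ$ and at all nearby centers.

For (C4), form the Gram matrix of the functions $w_\alpha\nabla a_\beta$ over the pool of $y$, using Lebesgue measure on $|w|<\bar w$. For small $\bar w$, it is analytic in $y$ on a ball around $s^\circ$. Let $\Lambda$ index a principal minor of largest order that is not identically zero. Outside the zero set of this minor, which is closed and null, the functions indexed by $\Lambda$ are a basis for the span of all the $w_\alpha\nabla a_\beta$.

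Suppose these basis functions and the $\nabla g_\alpha$ satisfy a linear relation on an open subset of such a pool. By analyticity, the relation holds on the whole pool. At $w=0$, the functions $w_\alpha\nabla a_\beta$ vanish, while the $\nabla g_\alpha$ are the unit vectors. So the coefficients of the $\nabla g_\alpha$ are zero, and then all the others are zero too.

Almost every state near $s^\circ$ thus has a chart. Countably many such neighborhoods cover almost all of $S$, and Proposition A1 applies. ∎

In Corollary 1, $h=u-z_1(p,\theta)$ and $z_0$ does not depend on $u$. Hence $(\partial_sh,\partial_sz_0)$ has rank $2k$ whenever $\partial_\theta z_0$ has rank $k$. The kernel of $\partial_sh$ is a graph over the $\theta$-coordinates, so $\sigma_1$ does not vanish on it. Both conditions of Proposition 2 hold. ∎

## Appendix D. Proof of Proposition 3

Let $t=(s_1,\dots,s_k)$ and $\phi(t)=(t_1^2,t_2,\dots,t_k)$. Give both traders the endowment $(1,\dots,1)$. Consider the utilities $u_i^\circ=\sum_l\alpha_{il}(s)\log c_l$, with weights summing to one and
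$$\alpha_{1l}=\frac1{k+1}+\eta\,t_l,\qquad\alpha_{0l}=\frac1{k+1}+\eta\big(\phi_l(t)-t_l\big),\qquad l\le k.$$
Fix $\eta>0$ small enough that all weights are bounded away from zero.

Write $q=(p,1)/(1+\sum_lp_l)$, and let $a_i$ be the vector of expenditure shares of trader $i$. Market clearing reads $a_0+a_1=2q$. The full-information price is given by $q=(\alpha_0+\alpha_1)/2$. It is regular, uniformly on the closure of $S$. By the implicit function theorem, every economy in a small Whitney neighborhood has a smooth full-information price.

Shrink the neighborhood so that $|u_i-u_i^\circ|<1$ and $|c_l\,\partial_{c_l}u_i-\alpha_{il}|<\delta$ everywhere. The first-order conditions of an optimizing trader then give
$$a_i=\mathbb E[\alpha_i\mid\sigma_i,p]+O(\delta),$$
where the constants in $O(\delta)$ depend only on $k$ and $\eta$.

Take an equilibrium with a continuous price. The shares $a_0$ are a function of $p$. At every state at which trader 1 optimizes and markets clear, $\alpha_1(s)=2q-a_0+O(\delta)$. Hence, for some function $T$,
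$$t=T(p(s))+O(\delta)\tag{D.1}$$
at all such states.

It follows that $\mathbb E[\alpha_0\mid p]=\alpha_0(s)+O(\delta)$ almost surely. Therefore $2q=\alpha_0+\alpha_1+O(\delta)$ almost surely and, by continuity, everywhere. Define
$$\Psi_l(s)=\frac2\eta\Big(q_l(s)-\frac1{k+1}\Big),\qquad l\le k.$$
Then $\Psi$ determines the price, and $\Psi=\phi(t)+O(\delta)$.

Fix the last $n-k$ coordinates of the state, and consider the two boxes
$$T_\pm=\{\pm t_1\in[\tfrac14,\tfrac34],\ |t_l|\le\tfrac12\text{ for }l\ge2\}.$$
The map $\phi$ sends each of them homeomorphically onto the same box. For small $\delta$, Brouwer's theorem implies that $\Psi(T_+)$ and $\Psi(T_-)$ contain a common ball. Every point of this ball corresponds to a price that occurs at two states whose first coordinates differ by at least $1/2$. For small $\delta$, (D.1) cannot hold at both states. This proves the second claim.

Suppose finally that $p$ is locally Lipschitz. By Fubini's theorem, we can fix the last $n-k$ coordinates so that (D.1) holds for almost every $t$. A Lipschitz map between subsets of $\mathbb R^k$ sends null sets to null sets. Some point of the common ball is therefore not the image of any exceptional $t$. Both of its preimages chosen above satisfy (D.1), which is the same contradiction. ∎
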